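\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dle}{\mathrel{\dot{\leq}}}
\newcommand{\dge}{\mathrel{\dot{\geq}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{The diversity-multiplexing tradeoff of MIMO interference channels with full, cross-link and no CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized diversity-multiplexing tradeoff (GDMT) of the two-user quasi-static Rayleigh fading MIMO interference channel is determined under full channel state information at the transmitters (CSIT), for all antenna numbers and all signal-to-noise and interference-to-noise exponents. This extends the theorem of Karmakar and Varanasi from the Z interference channel (Z-IC) to the two-sided channel. For the Z-IC itself it replaces their convex program by a closed form. The GDMT of every MIMO Z-IC is then determined when the transmitters know only the cross link. Contrary to an earlier assertion, it can be strictly smaller than the full-CSIT GDMT. Finally, a family of outer bounds is derived for the Z-IC without CSIT. These bounds give the exact tradeoff, for all rate pairs, of several classes of channels. The classes include all Z-ICs with a single-antenna interferer or with single-antenna receivers, the $(2,2,2,2)$ Z-IC with equally strong direct links, and a large family of channels with a strong cross link.
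\end{abstract}

\section{Introduction}
On a slowly fading link, a higher rate is paid for by more frequent outages. The diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT} quantifies this exchange at high signal-to-noise ratio (SNR). In a network the links differ in strength, and it is natural to give each of them its own SNR exponent, as in \cite{ETW}. The resulting tradeoff is called the generalized DMT (GDMT). We study it for the two-user MIMO interference channel (IC) and for the Z-IC, in which one cross link is absent. On these channels the answer depends on the channel state information at the transmitters (CSIT).

With full CSIT, the single-antenna IC was analyzed in \cite{AL}, and an upper bound for the MIMO IC with $n$ antennas per node and equal exponents was given in \cite{ALV}. Karmakar and Varanasi \cite{KVZ} expressed the GDMT of the general MIMO Z-IC as a convex program and solved the program for three families of parameters. For the two-sided IC, they stated formulas in \cite{KVsym} for the symmetric channel, which has $n$ antennas per node, equal direct exponents and equal cross exponents. The derivations and the asymmetric case were deferred there, and we know of no published treatment of the general channel. Both \cite{KVZ} and \cite{KVsym} assert that the transmitters need to know only the cross links.

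Less is known without CSIT. Raja and Viswanath \cite{RV} showed that multilevel superposition is optimal on the single-antenna IC. Their characterization is implicit in general, and they made it explicit for the single-antenna Z-IC with equally strong direct links. Further single-antenna results appear in \cite{AB,Nafea}. Sezgin, Jafar and Jafarkhani \cite{SJJ} showed that joint decoding is optimal when the receivers are statistically alike. The MIMO results of \cite{KVZ,KVsym} cover parameters for which joint decoding meets the full-CSIT bound, so they cannot exhibit a loss due to missing CSIT. The general No-CSIT problem for the Z-IC is posed as open in \cite{KVZ}.

This paper advances these results in three ways.
\begin{enumerate}
\item Theorem~\ref{thm:full} gives the full-CSIT GDMT of the two-sided MIMO IC with no restriction on the four antenna numbers or the four exponents. It contains the setting of the main theorem of \cite{KVZ}, for which it gives a closed form.
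\item Theorem~\ref{thm:cross} gives the GDMT of every MIMO Z-IC when the transmitters know only the cross link. It shows that this knowledge does not in general suffice for the full-CSIT GDMT.
\item Theorem~\ref{thm:chain} gives No-CSIT outer bounds for every MIMO Z-IC. Theorems~\ref{thm:rankone} and \ref{thm:pentagon} show that they are tight on large classes of channels, including channels on which the lack of CSIT is costly. We do not settle the No-CSIT problem for all parameters.
\end{enumerate}

The first result combines the constant-gap theorem of \cite{KVgap} with an exact exponent for the determinant of a sum of two independently rotated matrices. We obtain that exponent from the classical product rule for Harish-Chandra--Itzykson--Zuber integrals, without any joint eigenvalue density. The converses for limited CSIT use side information of the kind introduced in \cite{ETW,TT}. They also use the freedom to couple the channels of different receivers, as in \cite{SJJ,ZG}, and they treat the likely channel states as a compound channel, as in \cite{RV}. The layered codes are those of \cite{HK,RPV}.

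Section~\ref{sec:model} contains the model and the information theoretic bounds. Section~\ref{sec:full} treats full and cross-link CSIT, and Section~\ref{sec:no} treats the No-CSIT case. The longer proofs are in the appendices.

{\bf Notations:} We write $x\wedge y$ and $x\vee y$ for the minimum and maximum, $x^+=x\vee0$, $[n]=\{1,\dots,n\}$ and $\ld A=\log_\rho\det A$, where $\rho\to\infty$ is the nominal SNR. The relation $f\dle g$ means that $f\le\rho^{\epsilon}g$ for every $\epsilon>0$ and all large $\rho$. An event is {\em negligible} if its probability decays faster than every power of $\rho$, and this is also the meaning of $\dle\rho^{-\infty}$. For a non-negative vector $v$ we put
\[
|v|=\sum_i v_i,\qquad \rho^{v}=\mathrm{diag}(\rho^{v_i}),\qquad n_v(t)=\#\{i:v_i>t\}\quad(t\ge0).
\]
Vectors are compared entrywise and padded with zeros when necessary. Integrals without limits are over $t\ge0$. Constants in $O(\cdot)$ do not depend on $\rho$.

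\section{Channel Model and Preliminaries}
\label{sec:model}
In the $(M_1,N_1,M_2,N_2)$ IC, transmitter $Tx_i$ has $M_i$ antennas and receiver $Rx_i$ has $N_i$. The outputs are
\[
Y_1=G_{11}X_1+G_{21}X_2+Z_1,\qquad Y_2=G_{12}X_1+G_{22}X_2+Z_2,
\]
where $G_{ij}=\rho^{\alpha_{ij}/2}H_{ij}\in\mathbb{C}^{N_j\times M_i}$, $\alpha_{11},\alpha_{22}>0$ and $\alpha_{12},\alpha_{21}\ge0$. The entries of the $H_{ij}$ and of the noises are independent $\mathcal{CN}(0,1)$ variables. The matrices stay fixed during a codeword, whose length $L$ is arbitrary and may depend on $\rho$. Each transmitter has average power at most one in every channel state. The Z-IC is the case $G_{12}=0$.

The transmitters know all the matrices (full CSIT), only $H_{21}$ (cross-link CSIT, for the Z-IC), or none of them (No-CSIT). Each receiver knows its incoming matrices and whatever the transmitters know.

\subsection{The GDMT}
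Let $P_e$ be the sum of the two error probabilities, averaged over the fading. Throughout the paper $0\le d<\min_i\alpha_{ii}M_iN_i$. The region $\mathcal{R}(d)$ is the closure of the set of pairs $(r_1,r_2)$ for which codes of rates $r_i\log\rho$ attain $P_e\dle\rho^{-d'}$ for some $d'>d$. A subscript ``full'', ``cross'' or ``no'' indicates the CSIT. These regions are the level sets of the GDMT, so specifying them specifies the tradeoff.

We say that a random variable $J=J_\rho$ has {\em exponent} $D$, where $D$ is non-increasing with values in $[0,\infty]$, if
\[
\Pr(J\le r-\epsilon)\dle\rho^{-D(r)}\dle\Pr(J\le r+\epsilon)\qquad\text{for all }r\text{ and all }\epsilon>0.
\]
The second inequality is void if $D(r)=\infty$. We put $D^{-1}(d)=\inf\{r:D(r)\le d\}$. By \cite{ZT}, the variable $I_i=\ld(I+G_{ii}G_{ii}^\dagger)$ has exponent
\begin{equation}
d_i(r)=\alpha_{ii}\,d_{M_i,N_i}(r/\alpha_{ii}),\qquad i=1,2,
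\label{eq:single}
\end{equation}
where $d_{M,N}$ interpolates the values $(M-k)^+(N-k)^+$ linearly between the integers $k\ge0$.

Two observations will be used repeatedly. First, $\mathcal{R}(d)$ contains $(d_1^{-1}(d),0)$ and $(0,d_2^{-1}(d))$. A closed convex outer bound is therefore the closure of its interior, and it is enough to achieve its interior points. Second, if $P_e\dle\rho^{-d'}$ with $d'>d$, then every set of channels of probability $\dge\rho^{-d}$ contains a channel on which the error probability is $o(1)$. We call such a channel {\em good}. On it, Fano's inequality gives $r_i\le I(X_i^L;Y_i^L)/(L\log\rho)+o(1)$.

\subsection{Inner and Outer Bounds for a Fixed Channel}
For $\{i,j\}=\{1,2\}$ let $K_i=(I+G_{ij}^\dagger G_{ij})^{-1}$ and
\begin{align*}
A_i&=\ld(I+G_{ii}G_{ii}^\dagger+G_{ji}G_{ji}^\dagger),\qquad B_i=\ld(I+G_{ii}K_iG_{ii}^\dagger),\\
C_i&=\ld(I+G_{ii}K_iG_{ii}^\dagger+G_{ji}G_{ji}^\dagger).
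\end{align*}
Put
\[
I_3=A_1+B_2,\quad I_4=A_2+B_1,\quad I_5=C_1+C_2,\quad I_6=A_1+B_1+C_2,\quad I_7=A_2+B_2+C_1,
\]
and $r_3=r_4=r_5=r_1+r_2$, $r_6=2r_1+r_2$, $r_7=r_1+2r_2$.

\begin{lemma}[Karmakar and Varanasi \cite{KVgap}]
\label{lem:gap}
For fixed matrices, the capacity region in units of $\log\rho$ lies in $\{r_i\le I_i,\ 1\le i\le7\}$. For each point of this set, the capacity region contains $((r_1-\gamma/\log\rho)^+,(r_2-\gamma/\log\rho)^+)$, where $\gamma$ depends only on the antenna numbers.
\end{lemma}

The next lemma is the standard analysis of superposition coding \cite{HK,RPV}.

\begin{lemma}
\label{lem:layers}
On the Z-IC, let $I=Q_0\succeq Q_1\succeq\dots\succeq Q_J=0$ be $M_2\times M_2$ matrices and let $0=f_0\le\dots\le f_J=r_2$. They may depend on the CSIT of $Tx_2$. Let $\mathcal{G}$ be the event that
\begin{equation}
r_2-f_j<\ld(I+G_{22}Q_jG_{22}^\dagger)-\frac{\gamma}{\log\rho}\qquad\text{whenever }f_j<r_2,
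\label{eq:rx2}
\end{equation}
and that for some $p\le J$ and all $0\le j\le p$,
\begin{equation}
r_1+f_p-f_j<\ld(I+G_{11}G_{11}^\dagger+G_{21}Q_jG_{21}^\dagger)-\ld(I+G_{21}Q_pG_{21}^\dagger)-\frac{\gamma}{\log\rho}.
\label{eq:rx1}
\end{equation}
For a suitable $\gamma$ depending only on the antenna numbers, there are codes with $P_e\le2\Pr(\mathcal{G}^c)+e^{-\rho}$.
\end{lemma}
\begin{IEEEproof}
Draw $X_1$ from $\mathcal{CN}(0,I/2M_1)$. Let $X_2=\sum_jU_j$, where $U_j\sim\mathcal{CN}(0,(Q_{j-1}-Q_j)/2M_2)$ carries a sub-message with multiplexing gain $f_j-f_{j-1}$. The codebook of layer $j$ is drawn afresh for each value of the earlier sub-messages. $Rx_2$ decodes all layers. $Rx_1$ looks for the unique own message that is jointly typical with some choice of the first $p$ layers.

Classify the errors by the number $j$ of initial layers that are correct. The packing lemma \cite{EK} requires the rates on the left of \eqref{eq:rx2} and \eqref{eq:rx1} to be below $I(X_2;Y_2|U_1,\dots,U_j)$ and $I(X_1,U_{j+1},\dots,U_p;Y_1|U_1,\dots,U_j)$, respectively. Up to a bounded number of bits these are the stated right sides. Thus on $\mathcal{G}$ the ensemble error probability vanishes as $L\to\infty$, with power violations counted as errors. Dominated convergence over the fading completes the proof.
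\end{IEEEproof}

For a fixed code and $T\succeq0$, let $S=T^{1/2}X_2+\tilde Z$, where $\tilde Z$ is fresh unit Gaussian noise, and put
\[
\mathcal{I}(T)=I(X_2^L;S^L)/(L\log\rho).
\]

\begin{lemma}
\label{lem:increment}
For all $T\succeq0$ and all matrices $G,G'$, the output $Y=GX_1+G'X_2+Z$ satisfies
\[
\frac{I(X_1^L;Y^L)}{L\log\rho}+\mathcal{I}(G'^\dagger G')-\mathcal{I}(T)\le\ld\big(I+GG^\dagger+G'(I+T)^{-1}G'^\dagger\big).
\]
\end{lemma}
\begin{IEEEproof}
Dropping the superscript $L$, we have
\[
I(X_1;Y)+I(X_2;Y|X_1)\le I(X_1,X_2;Y,S)=I(X_2;S)+h(Y|S)-h(Z).
\]
The second term on the left equals $\mathcal{I}(G'^\dagger G')L\log\rho$. Let $\hat X=(I+T)^{-1}T^{1/2}S$. The time-averaged covariances of $X_1$ and $X_2$ are at most $I$. Hence that of $X_2-\hat X=(I+T)^{-1}(X_2-T^{1/2}\tilde Z)$ is at most $(I+T)^{-1}$. Now use $h(Y|S)\le h(Y-G'\hat X)$ and the Gaussian bound on entropy.
\end{IEEEproof}

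\section{Explicit GDMT of the MIMO IC}
\label{sec:full}
The {\em profile} of a matrix $G$ is the non-increasing vector of the numbers $(\log_\rho\sigma_i^2)^+$, where the $\sigma_i$ are its singular values. Put
\[
\mathcal{P}_{ij}=\{v:\alpha_{ij}\ge v_1\ge\dots\ge v_{M_i\wedge N_j}\ge0\},\qquad
E_{ij}(v)=\int_0^{\alpha_{ij}}(M_i-n_v(t))(N_j-n_v(t))\,dt.
\]
Equivalently, $E_{ij}(v)=\sum_k(M_i+N_j+1-2k)(\alpha_{ij}-v_k)$. By \cite{ZT}, for $v\in\mathcal{P}_{ij}$ and $\eta>0$,
\begin{equation}
\rho^{-E_{ij}(v)}\dle\Pr(\text{the profile of }G_{ij}\text{ is within }\eta\text{ of }v)\dle\rho^{-E_{ij}(v)+O(\eta)},
\label{eq:ZT}
\end{equation}
and the event that the profile is farther than $\eta$ from $\mathcal{P}_{ij}$ is negligible. The unitary factors in the singular value decomposition of $G_{ij}$ may be taken to be Haar distributed and independent of each other and of the singular values.

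Our formulas use the diagonals $\{i-j=\text{const}\}$ of a Young diagram $\Lambda$, that is, of a finite union of rectangles $[m]\times[n]$. Let $w_\ell(\Lambda)$ be the length of the $\ell$th longest diagonal, or zero if there is none. For one rectangle we write
\[
w_\ell(m,n)=\Big(m\wedge n\wedge\Big\lfloor\frac{m+n+1-\ell}{2}\Big\rfloor\Big)^+.
\]
Counting cells along diagonals gives, for integers $k\ge0$,
\begin{equation}
\chi_\Lambda(k):=\#\{(i,j)\in\Lambda:i>k,\ j>k\}=\sum_{\ell\ge1}(w_\ell(\Lambda)-k)^+.
\label{eq:count}
\end{equation}
In particular $d_{M,N}(r)=\sum_\ell(w_\ell(M,N)-r)^+$.

\begin{lemma}
\label{lem:fill}
Let $w_1\ge w_2\ge\cdots\ge0$ be integer-valued step functions on a bounded interval, equal to $w_\infty$ from some index on. Over integer-valued step functions $k$,
\[
\min_{\int k\le r}\int\sum_{\ell\ge1}(w_\ell-k)^+\,dt=\sum_{\ell\ge1}\Big(\int w_\ell\,dt-r\Big)^+.
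\]
If $\int w_{\ell+1}\le r\le\int w_\ell$, the minimum is attained by the function with integral $r$ that equals $w_\ell$ on one side of a threshold and $w_{\ell+1}$ on the other. Either order may be used.
\end{lemma}
\begin{IEEEproof}
We have $\int(w_j-k)^+\ge(\int w_j-r)^+$ for every $j$. Equality holds for the stated $k$, since no $w_j-k$ changes sign. Both sides are zero for $r\ge\int w_1$ and infinite for $r<\int w_\infty$.
\end{IEEEproof}

The following two lemmas contain all the random matrix theory that we need.

\begin{lemma}
\label{lem:haar}
Let $h,a\in\mathbb{R}_+^N$ and let $U$ be an $N\times N$ Haar unitary. Then $\ld(\rho^h+U\rho^aU^\dagger)$ has exponent
\[
F_N(r|h,a)=\sum_{\ell\ge1}\Big(\int\omega_\ell\,dt-r\Big)^+,\qquad
\omega_\ell=n_a\vee\big(n_h+w_\ell(n_a,N-n_h)\big).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:haar}.
\end{IEEEproof}

\begin{lemma}
\label{lem:gauss}
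For $u\in\mathbb{R}_+^{N_i}$ and $v\in\mathbb{R}_+^{M_i}$, the variable $\ld(I+\rho^{-u/2}G_{ii}\rho^{-v}G_{ii}^\dagger\rho^{-u/2})$ has exponent
\[
D_i(r|u,v)=\sum_{\ell\ge1}\Big(\int_0^{\alpha_{ii}}w_\ell\big(N_i-n_u(t),\,M_i-n_v(\alpha_{ii}-t)\big)\,dt-r\Big)^+.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:gauss}.
\end{IEEEproof}

To state the main theorem, define the diagram
\[
\Lambda(t)=\big([N_1]\times[M_2+M_1\ind{t<\alpha_{11}}]\big)\cup\big([N_1+N_2\ind{t<\alpha_{22}}]\times[M_2]\big)
\]
and the numbers
\[
W_\ell=\int_0^{\alpha_{21}}w_\ell(\Lambda(t))\,dt+(\alpha_{11}-\alpha_{21})^+w_\ell(M_1,N_1)+(\alpha_{22}-\alpha_{21})^+w_\ell(M_2,N_2).
\]
The integral is a sum of at most three terms.

\begin{thm}[The full-CSIT GDMT]
\label{thm:full}
For all antenna numbers and exponents, the full-CSIT GDMT of the MIMO IC is $\min_{1\le i\le7}d_i(r_i)$, in the sense that
\[
\mathcal{R}_{\rm full}(d)=\{(r_1,r_2)\ge0:\ r_i\le d_i^{-1}(d),\ 1\le i\le7\}.
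\]
Here $d_1$ and $d_2$ are given by \eqref{eq:single}, and
\begin{align}
d_3(r)&=\sum_{\ell\ge1}(W_\ell-r)^+,\label{eq:d3}\\
d_5(r)&=\min_{|a|+|b|+s_1+s_2\le r}\big\{E_{21}(a)+E_{12}(b)+D_1(s_1|a,b)+D_2(s_2|b,a)\big\},\label{eq:d5}\\
d_6(r)&=\min_{s_1+s_2+s_3\le r}\big\{E_{11}(h)+E_{21}(a)+E_{12}(b)+F_{N_1}(s_1|h,a)+F_{M_1}(s_2|h,b)+D_2(s_3|b,a)\big\}.\label{eq:d6}
\end{align}
The minima are over $h\in\mathcal{P}_{11}$, $a\in\mathcal{P}_{21}$, $b\in\mathcal{P}_{12}$ and $s_j\ge0$. Exchanging the users turns $d_3$ into $d_4$ and $d_6$ into $d_7$. The full-CSIT GDMT of the Z-IC is $\min\{d_1(r_1),d_2(r_2),d_3(r_1+r_2)\}$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:full}.
\end{IEEEproof}

The objectives in \eqref{eq:d5} and \eqref{eq:d6} are piecewise linear in finitely many variables. Each minimum therefore reduces to finitely many linear programs.

\begin{ex}
If all exponents equal one, then $d_3$ interpolates $\chi_\Lambda$. With $n$ antennas per node, $\chi_\Lambda(k)=(n-k)(3n-k)$, so $d_3=d_{n,3n}$, in agreement with \cite[Theorem 2]{KVZ}. The $(1,2,3,4)$ channel lies outside the three families solved in \cite{KVZ}. Its curve $d_3$ joins $(0,20)$, $(1,11)$, $(2,4)$ and $(3,0)$.
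\end{ex}

\subsection{The GDMT of the Z-IC with Cross-Link CSIT}
For $\delta\ge0$ put
\[
\Phi_1(u,\delta)=D_1^{-1}(\delta|u,0),\qquad\Phi_2(u,\delta)=D_2^{-1}(\delta|0,u).
\]
For $x_1\ge x_2\ge\cdots$, the inverse of $r\mapsto\sum_\ell(x_\ell-r)^+$ at $\delta$ is $\sup_j(x_1+\dots+x_j-\delta)/j$. Hence $\Phi_1$ and $\Phi_2$ are explicit, and they are Lipschitz in $(u,\delta)$.

\begin{thm}[The cross-link CSIT GDMT]
\label{thm:cross}
For every MIMO Z-IC, $\mathcal{R}_{\rm cross}(d)$ consists of the non-negative pairs with $r_i\le d_i^{-1}(d)$ for $i=1,2$ and
\begin{equation}
r_1+r_2\le\Sigma(d):=\min_{a\in\mathcal{P}_{21}:\,E_{21}(a)\le d}\Big\{|a|+\Phi_1\big(a,d-E_{21}(a)\big)+\Phi_2\big(a,d-E_{21}(a)\big)\Big\}.
\label{eq:cross}
\end{equation}
The region is achievable even if only $Tx_2$ knows $H_{21}$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:cross}.
\end{IEEEproof}

\begin{rem}
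Take $n$ antennas per node and unit exponents, and let $a$ minimize $E_{21}$ subject to $|a|=r$. Then $E_{21}(a)=d_{n,n}(r)$ and $D_1(0|a,0)=D_2(0|0,a)=n(n-r)$. It follows that $\Sigma(d)\le r$ at $d=d_{n,2n}(r)$. So the sum-rate exponent is at most $d_{n,2n}$, whereas full CSIT gives $d_{n,3n}$. For $n=1$ and $r_1=r_2=0.4$, the diversity falls from $0.6$ to $0.4$.

This contradicts the assertion in \cite{KVZ} that knowledge of $H_{21}$ at $Tx_2$ suffices for the full-CSIT GDMT. The covariances used there depend only on $H_{21}$, but the division of the rate into common and private parts depends on the direct links. This hidden use of CSIT in the compact Han--Kobayashi region was pointed out, for the No-CSIT case, in \cite{SJJ}.
\end{rem}

\section{GDMT with No CSIT}
\label{sec:no}
Without CSIT, one code must serve many strengths of the cross link. Each strength limits how much information $X_2$ can carry within a range of signal levels. Limits on disjoint ranges can be added, which gives the following bound.

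\begin{thm}[An outer bound on the No-CSIT GDMT]
\label{thm:chain}
Consider any MIMO Z-IC and any $p\ge1$. Let $0=a^0\le a^1\le\dots\le a^p$, where $a^j\in\mathcal{P}_{21}$ and $E_{21}(a^j)\le d$ for $j\ge1$. Let $c\in\mathcal{P}_{22}$ satisfy $E_{22}(c)\le d$. Then every point of $\mathcal{R}_{\rm no}(d)$ satisfies
\begin{equation}
p\,r_1+r_2\le|c\vee a^p|+\sum_{j=1}^p\Phi_1\big(a^j-a^{j-1},\,d-E_{21}(a^j)\big).
\label{eq:chain}
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:chain}.
\end{IEEEproof}

These bounds are tight whenever both links leaving $Tx_2$ have rank one.

\begin{thm}
\label{thm:rankone}
Suppose that $M_2=1$ or that $N_1=N_2=1$. The other antenna numbers and all exponents are arbitrary. Then $\mathcal{R}_{\rm no}(d)$ consists of the non-negative pairs that satisfy $r_i\le d_i^{-1}(d)$ for $i=1,2$, together with \eqref{eq:chain} for $c=\alpha_{22}-d/(M_2N_2)$, all $p\ge1$ and all scalars
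\[
\big(\alpha_{21}-d/(M_2N_1)\big)^+\le a^1\le\dots\le a^p\le\alpha_{21}.
\]
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:rankone}.
\end{IEEEproof}

\begin{ex}[A femto cell]
Consider the single-antenna Z-IC with $\alpha_{11}=\alpha_{21}=1$ and $\alpha_{22}=\alpha\ge2$, whose full-CSIT tradeoff was studied in \cite{SJJ,KVZ}. Let $q=\lfloor\log_2\frac{2-d}{1-d}\rfloor$. Then $\mathcal{R}_{\rm no}(d)$ is given by
\[
r_1\le1-d,\qquad q\,r_1+r_2\le\alpha-d,\qquad(q+1)r_1+r_2\le\alpha+2-3d-2^{-q}(2-d).
\]
Thus arbitrarily large values of $p$ are needed as $d\to1$.

To verify this, note that $\Phi_1(u,\delta)=(1-u-\delta)^+$ and put $u_j=2-d-a^j$. The right side of \eqref{eq:chain} becomes $\alpha-d+\sum_j(2u_j-u_{j-1})^+$, where $u_0=2-d$ and $1\ge u_1\ge\dots\ge u_p\ge1-d$. The choice $u_j=(1-d)\vee2^{-j}u_0$ makes the sum zero for $p\le q$, and equal to $(p-q+1)(1-d)-2^{-q}u_0$ for $p>q$. No choice does better, as one sees by weighting the $j$th term by $1\wedge2^{j-q-1}$ and dropping the positive parts. The bounds with $p\notin\{q,q+1\}$ are redundant.
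\end{ex}

We turn to links of higher rank. Put $m(t)=M_1\ind{t<\alpha_{11}}+M_2\ind{t<\alpha_{21}}$. Taking $\alpha_{22}=0$ in the derivation of \eqref{eq:d3} shows that the multiple-access term $A_1$ has exponent
\begin{equation}
d_{\rm mac}(r)=\sum_{\ell\ge1}\Big(\int w_\ell(N_1,m(t))\,dt-r\Big)^+.
\label{eq:mac}
\end{equation}
Let $\mu=d_{\rm mac}^{-1}(d)$. Let $k(t)$ be the minimizer of Lemma~\ref{lem:fill} at $r=\mu$ that equals $w_\ell(N_1,m(t))$ before the threshold and $w_{\ell+1}(N_1,m(t))$ after it. Then $k$ is non-increasing, and
\begin{equation}
\int k\,dt=\mu,\qquad\int(N_1-k)(m-k)\,dt=d.
\label{eq:k}
\end{equation}
Let $\sigma$ be the inverse at $d$ of $r\mapsto\sum_\ell\big((\alpha_{22}-\alpha_{21})^+w_\ell(M_2,N_2)-r\big)^+$. This is the multiplexing gain of a private message that reaches $Rx_1$ at the noise level. It is zero if $\alpha_{21}\ge\alpha_{22}$.

\begin{thm}
\label{thm:pentagon}
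For the Z-IC,
\begin{equation}
\mathcal{R}_{\rm no}(d)=\{(r_1,r_2)\ge0:\ r_1\le d_1^{-1}(d),\ r_2\le d_2^{-1}(d),\ r_1+r_2\le\mu+\sigma\}
\label{eq:pentagon}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha_{21}\ge\alpha_{22}$ and $N_1\ge N_2$;
\item[(b)] $\alpha_{11}\wedge\alpha_{21}\ge\alpha_{22}$, $N_1\ge M_2\wedge N_2$ and $N_1(M_1+M_2)\ge M_2N_2$;
\item[(c)] every node has two antennas and $\alpha_{11}=\alpha_{22}$;
\item[(d)] $\alpha_{11}=\alpha_{21}=\alpha_{22}$ and $d_2^{-1}(d)\le\mu$;
\item[(e)] $k(t)\ge M_2\wedge N_2$ for all $t<\alpha_{21}$.
\end{itemize}
For equal exponents, the inequality in (d) is also necessary for \eqref{eq:pentagon}.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:pentagon}.
\end{IEEEproof}

\begin{rem}
Cases (a)--(c) do not involve $d$ and give the entire tradeoff. In case (a), the optimality of joint decoding also follows from the argument of \cite[Theorem 3]{SJJ}, because $Rx_1$ can imitate $Rx_2$ after removing $X_1$. That argument does not apply when $N_1<N_2$ and $\alpha_{21}=\alpha_{22}$, or when $\alpha_{21}<\alpha_{22}$.

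For $n$ antennas per node and unit direct exponents, the theorem covers every $\alpha_{21}\ge1$ and all rate pairs. By comparison, \cite[Theorem 6]{KVZ} requires equal rates and $\alpha_{21}\ge1+d_{n,n}(n/2)/n^2$. We note that for $n\ge3$, \eqref{eq:mac} can be smaller than the expression in \cite[Lemma 7]{KVZ}. For $n=3$, $\alpha_{21}=2$ and $r=3$ it equals $8$, while that expression gives $9$.
\end{rem}

\begin{rem}
Revealing the interfering codeword to one receiver turns the two-sided IC into a Z-IC. Suppose that each of the two resulting Z-ICs satisfies (a), (b) or (d). Then the No-CSIT region of the two-sided IC is the intersection of the two regions \eqref{eq:pentagon}. Indeed, single-layer Gaussian codes achieve this intersection when both receivers use the rule of $Rx_1$ in Lemma~\ref{lem:layers}.
\end{rem}

\section{Conclusion}
We have determined the full-CSIT GDMT of the two-user MIMO IC and the cross-link CSIT GDMT of the MIMO Z-IC, in both cases for all antenna numbers and exponents. Knowledge of the direct links can increase diversity because it allows the rate split to adapt. Without CSIT, Theorem~\ref{thm:chain} gives the exact tradeoff of the channels in Theorems~\ref{thm:rankone} and \ref{thm:pentagon}. We do not claim that it is tight for all MIMO Z-ICs, and the No-CSIT GDMT for unrestricted parameters is still unknown.

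\appendices
\section{Proof of Lemma~\ref{lem:haar}}
\label{app:haar}
All vectors in this appendix are non-negative and sorted in non-increasing order. Write the eigenvalues of $C=\rho^{-h}+U\rho^{-a}U^\dagger$ as $2\rho^{-\kappa_j}$. The identity $\det(X+Y)=\det X\det Y\det(X^{-1}+Y^{-1})$ gives
\begin{equation}
\ld(\rho^h+U\rho^aU^\dagger)=|h|+|a|-|\kappa|+o(1).
\label{eq:kappa}
\end{equation}
By Weyl's inequalities, $\kappa_j\le h_j\wedge a_j+o(1)$, and $\kappa_{i+j-N}\ge h_i\wedge a_j$ for $i+j>N$. Put $g=n_h+n_a-N$. Then $\kappa$ is always within $o(1)$ of the compact set
\[
\mathcal{K}=\{v:\ g^+\le n_v\le n_h\wedge n_a\}.
\]
Define the Lipschitz functions
\begin{align*}
\Psi(u,v)&=\sum_{i,j}(u_j-v_i)^+=\int n_u(N-n_v)\,dt,\\
\mathcal{J}(v)&=\Psi(v,h)+\Psi(v,a)-\Psi(v,v)=\int n_v(n_v-g)\,dt.
\end{align*}
We show that $\kappa$ lies near $v\in\mathcal{K}$ with probability of order $\rho^{-\mathcal{J}(v)}$.

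\subsection{Step 1: A spherical integral}
For $A\succeq0$, let $\varphi(A,u)=\mathbb{E}\exp(-\tr AV\rho^uV^\dagger)$, where $V$ is Haar. This depends on $A$ only through its eigenvalues. If $V$ is independent of $U$, then $V$ and $U^\dagger V$ are independent Haar matrices. Therefore
\begin{equation}
\mathbb{E}\,\varphi(C,u)=\varphi(\rho^{-h},u)\,\varphi(\rho^{-a},u).
\label{eq:product}
\end{equation}
Let $A=\theta\rho^{-v}$ with $\theta\in\{1,2\}$. We claim that, with $\gamma$ depending only on $N$:
\begin{itemize}
\item[(i)] $\varphi(A,u)\le\gamma\rho^{-\Psi(u,v)}$;
\item[(ii)] $\varphi(A,u)\ge\gamma^{-1}\rho^{-\Psi(u,v)}$ if $u\le v$;
\item[(iii)] $\varphi(A,u)\le\exp(-\rho^{u_j-v_j})$ for every $j$.
\end{itemize}

Let $\Gamma=VR$ be the QR decomposition of a matrix with i.i.d.\ $\mathcal{CN}(0,1)$ entries. Then $V$ is Haar and independent of $R$. For any upper triangular $R$, the entries of $\rho^{-u/2}R\rho^{u/2}$ are no larger in modulus than those of $R$. Hence
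\begin{equation}
R\rho^uR^\dagger\preceq\|R\|_F^2\,\rho^u.
\label{eq:triangular}
\end{equation}
This proves (i), since
\[
\Pr(\|R\|_F\le1)\,\varphi(A,u)\le\mathbb{E}\exp(-\tr A\Gamma\rho^u\Gamma^\dagger)=\prod_{i,j}(1+\theta\rho^{u_j-v_i})^{-1}\le\rho^{-\Psi(u,v)}.
\]

For (ii), consider the event that $|\Gamma_{ij}-\ind{i=j}|\le(2N)^{-1}\rho^{-(u_j-v_i)^+/2}$ for all $i,j$. Its probability is at least a constant times $\rho^{-\Psi(u,v)}$. On this event $\tr A\Gamma\rho^u\Gamma^\dagger$ is bounded, because $u_i\le v_i$. Also $\|\Gamma-I\|\le1/2$, so $\|R^{-1}\|_F^2\le4N$. Applying \eqref{eq:triangular} to $R^{-1}$ shows that $\tr AV\rho^uV^\dagger$ is bounded as well.

For (iii), the first $j$ columns of $V$ have total squared norm $j$, of which at most $j-1$ lies in the first $j-1$ rows. Thus $\sum_{i\ge j,\,l\le j}|V_{il}|^2\ge1$. Each of these terms has weight at least $\rho^{u_j-v_j}$ in the trace.

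\subsection{Step 2: The distribution of $\kappa$}
Fix $v\in\mathcal{K}$ and take $u=(v-\eta)^+$ in \eqref{eq:product}. On the event $\|\kappa-v\|_\infty\le\eta$ we have $u\le\kappa$. Using (ii) on the left and (i) on the right gives
\begin{equation}
\Pr(\|\kappa-v\|_\infty\le\eta)\dle\rho^{-\mathcal{J}(v)+O(\eta)}.
\label{eq:upper}
\end{equation}

For the lower bound, fix $u\in\mathcal{K}$. By (i) and (ii), the right side of \eqref{eq:product} is of order $\rho^{-\mathcal{J}(u)-\Psi(u,u)}$. Consider the contribution to the left side from a small neighborhood of a point $v\in\mathcal{K}\setminus\{u\}$. If $v_j<u_j$ for some $j$, it decays faster than every power of $\rho$, by (iii). Otherwise $v\ge u$. By (i) and \eqref{eq:upper}, the contribution is then $\dle\rho^{-\mathcal{J}(v)-\Psi(u,v)+O(\eta)}$, and
\[
\mathcal{J}(v)+\Psi(u,v)-\mathcal{J}(u)-\Psi(u,u)=\int(n_v-g)(n_v-n_u)\,dt\ge\int(n_v-n_u)^2\,dt>0.
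\]
By compactness, the complement of any neighborhood of $u$ contributes a vanishing fraction of the expectation. Applying (i) inside the neighborhood gives $\Pr(\|\kappa-u\|_\infty\le\eta)\dge\rho^{-\mathcal{J}(u)-O(\eta)}$.

\subsection{Step 3: The minimization}
By Step 2, compactness and \eqref{eq:kappa}, the desired exponent is
\[
\min\{\mathcal{J}(v):v\in\mathcal{K},\ |h|+|a|-|v|\le r\}.
\]
Put $s=n_h+n_a-n_v$, so that $n_h\vee n_a\le s\le N\wedge(n_h+n_a)$ and $\int s\le r$. By \eqref{eq:count} for the $n_a\times(N-n_h)$ rectangle, the integrand of $\mathcal{J}$ is
\[
(n_h+n_a-s)(N-s)=\sum_\ell(\omega_\ell-s)^+.
\]
Lemma~\ref{lem:fill} now gives $F_N$, provided that its minimizer makes $n_v$ non-increasing. We have
\[
n_h+n_a-\omega_\ell=n_h\wedge n_a\wedge\Big(0\vee g\vee\Big\lceil\frac{g+\ell-1}{2}\Big\rceil\Big).
\]
This is non-increasing in $t$ and non-decreasing in $\ell$. The minimizer that uses $\omega_{\ell+1}$ before the threshold and $\omega_\ell$ after it is therefore admissible.

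\section{Proof of Lemma~\ref{lem:gauss}}
\label{app:gauss}
We drop the index $i$. The Gaussian density is bounded below on the operator-norm ball $\{\|H\|\le1\}$. Conversely, $\|H\|\le\log\rho$ outside a negligible event, the density of $H/\log\rho$ is bounded by a power of $\log\rho$, and this rescaling changes our variable by $o(1)$. We may therefore take $H$ uniform on the ball. This is the law of an $N\times M$ block of a Haar unitary $U$ of size $N+M$. Indeed, for size $n\ge N+M$, such a block has density proportional to $\det(I-HH^\dagger)^{n-N-M}$ on the ball \cite{Collins}.

Adding a bounded matrix to $X$ changes $\ld(I+XX^\dagger)$ by $o(1)$. Hence we may truncate the entries of $u$ and $v$ at $\alpha$. Let $H$ occupy the last $N$ rows and the first $M$ columns of $U$, and put
\[
h=(\underbrace{\alpha,\dots,\alpha}_{M},u_1,\dots,u_N),\qquad a=(\alpha-v_1,\dots,\alpha-v_M,\underbrace{0,\dots,0}_{N}).
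\]
The same block of $\rho^{-h/2}U\rho^{a/2}$ is $\rho^{\alpha/2}\rho^{-u/2}H\rho^{-v/2}$, and all other entries have modulus at most one. Our variable therefore equals $\ld(\rho^h+U\rho^aU^\dagger)-|h|+o(1)$.

For almost every $t<\alpha$ we have $n_h=M+n_u(t)$ and $n_a=M-n_v(\alpha-t)\le n_h$. Lemma~\ref{lem:haar} in dimension $N+M$ then has $\omega_\ell=n_h+w_\ell(n_a,N-n_u)$. Since $\int n_h=|h|$, the lemma follows.

\section{Proof of Theorem~\ref{thm:full}}
\label{app:full}
\subsection{Step 1: Reduction to the exponents of the $I_i$}
Suppose that each $I_i$ has exponent $d_i$. If $r_i<d_i^{-1}(d)$ for all $i$, then for small $\epsilon$ we have $I_i\ge r_i+\epsilon$ for all $i$ outside an event of probability $\dle\rho^{-d'}$ with $d'>d$. Off this event the rates are achievable by Lemma~\ref{lem:gap}. Letting $L\to\infty$ gives $P_e\dle\rho^{-d'}$.

If $r_i>d_i^{-1}(d)$ for some $i$, then $\Pr(I_i\le r_i-\epsilon)\dge\rho^{-d}$ for small $\epsilon$. Codes of diversity above $d$ would have a good channel in this event. On that fixed channel the rates $I(X_j^L;Y_j^L)/L$, $j=1,2$, are achievable, by using the given codes as inner codes. Together with Fano's inequality, this contradicts Lemma~\ref{lem:gap}.

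When $G_{12}=0$ we have $I_4=I_1+I_2$, $I_5=I_3$, $I_6=I_1+I_3$ and $I_7=I_2+I_3$. Thus only the first three bounds matter for the Z-IC.

\subsection{Step 2: Conditioning on the profiles}
Let $h,a,b$ be the profiles of $G_{11},G_{21},G_{12}$. If $G$ has profile $v$, then in the basis of its singular vectors, $I+GG^\dagger$ and $I+G^\dagger G$ lie between $\rho^v$ and $2\rho^v$. Consequently
\[
C_1=|a|+J_1+o(1),\qquad C_2=|b|+J_2+o(1),
\]
where $J_1$ and $J_2$ are variables of the form in Lemma~\ref{lem:gauss}. Given the cross links they are independent. By unitary invariance their exponents are $D_1(\cdot|a,b)$ and $D_2(\cdot|b,a)$.

Next, $B_1=S-|b|+o(1)$, where $S=\ld(I+G_{11}^\dagger G_{11}+G_{12}^\dagger G_{12})$. Hence $I_6=A_1+S+J_2+o(1)$. Condition on the singular values of $G_{11}$, $G_{21}$ and $G_{12}$. Then $A_1$ depends only on left singular vectors and $S$ only on right singular vectors. The law of $J_2$ given these three matrices depends only on $a$ and $b$. So the three terms are conditionally independent. By Lemma~\ref{lem:haar}, the exponents of $A_1$ and $S$ are $F_{N_1}(\cdot|h,a)$ and $F_{M_1}(\cdot|h,b)$.

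Every term changes by $O(\eta)$ when the profiles move by $\eta$. To bound the probability that a sum is small from above, cover the ranges of the profiles and of the terms by finitely many cells of size $\eta$, and use \eqref{eq:ZT} and conditional independence on each cell. To bound it from below, keep one cell around a minimizer. Letting $\eta\to0$ shows that $I_5$ and $I_6$ have the exponents \eqref{eq:d5} and \eqref{eq:d6}. The same argument shows that $I_3$ has exponent
\begin{equation}
\min_{|a|+s_1+s_2\le r}\big\{E_{21}(a)+D_1(s_1|a,0)+D_2(s_2|0,a)\big\}.
\label{eq:d3raw}
\end{equation}

\subsection{Step 3: The closed form}
Put $\bar m=M_1\ind{t<\alpha_{11}}$, $\bar n=N_2\ind{t<\alpha_{22}}$ and $x=n_a$. Substitute $t\mapsto\alpha_{22}-t$ in $D_2$. By Lemma~\ref{lem:fill} and \eqref{eq:count}, expression \eqref{eq:d3raw} is the minimum of
\begin{equation}
\int\Big[\ind{t<\alpha_{21}}(N_1-x)(M_2-x)+(N_1-x-y)(\bar m-y)+(M_2-x-z)(\bar n-z)\Big]dt
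\label{eq:levels}
\end{equation}
subject to $\int(x+y+z)\le r$. Here $x,y,z$ are non-negative integer-valued step functions with $x\le N_1\wedge M_2$, $y\le(N_1-x)\wedge\bar m$ and $z\le(M_2-x)\wedge\bar n$. In addition, $x$ is non-increasing and vanishes for $t\ge\alpha_{21}$.

We claim that for $t<\alpha_{21}$ the integrand is at least $\chi:=\chi_{\Lambda(t)}(x+y+z)$. Write $N=N_1-x$, $M=M_2-x$ and $j=y+z$. If $j\le N\wedge M$, then $\chi=(N-j)(M-j)+(N-j)\bar m+(M-j)\bar n$. The integrand exceeds this by at least
\[
j(N+M-j)-y(N-j)-z(M-j)\ge0.
\]
If $j>M$, then $\chi=(N-j)^+(M+\bar m-j)^+\le NM+(N-y)(\bar m-y)$. The case $j>N$ is symmetric.

Equality can be attained for every total $k=x+y+z\le w_1(\Lambda(t))$. Take $x=k\wedge N_1\wedge M_2$, and assign the remainder to $y$ if $M_2<N_1$ and to $z$ otherwise.

For $t\ge\alpha_{21}$, the terms in $y$ and $z$ are the functions \eqref{eq:count} of two separate rectangles. Place them on consecutive intervals after $\alpha_{21}$, of lengths $(\alpha_{11}-\alpha_{21})^+$ and $(\alpha_{22}-\alpha_{21})^+$. Lemma~\ref{lem:fill} then bounds \eqref{eq:levels} from below by $\sum_\ell(W_\ell-r)^+$. Since $\Lambda(t)$ shrinks as $t$ grows, the minimizer that uses $w_\ell$ before the threshold is non-increasing on $[0,\alpha_{21})$. The corresponding $x$ is admissible, so the bound is attained. This proves \eqref{eq:d3}.

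\section{Proof of Theorem~\ref{thm:cross}}
\label{app:cross}
{\em Converse.} The single-user bounds follow from Theorem~\ref{thm:full}. Let $P_e\dle\rho^{-d'}$ with $d'>d$. Fix $a$ with $\delta:=d-E_{21}(a)\ge0$. By \eqref{eq:ZT}, some $G_{21}$ with profile within $\eta$ of $a$ has conditional error probability $\dle\rho^{-\delta-(d'-d)}$. Fix this matrix, which also fixes the code.

By Lemma~\ref{lem:gauss}, each of the events
\[
A_1\le|a|+\Phi_1(a,\delta)+O(\eta),\qquad B_2\le\Phi_2(a,\delta)+O(\eta)
\]
has conditional probability $\dge\rho^{-\delta}$. So the first contains a $G_{11}$ that is good for $Rx_1$, and the second contains a $G_{22}$ that is good for $Rx_2$. Apply Lemma~\ref{lem:increment} with $(G,G',T)=(G_{11},G_{21},0)$ and with $(G,G',T)=(0,G_{22},G_{21}^\dagger G_{21})$. This gives
\[
r_1+\mathcal{I}(G_{21}^\dagger G_{21})\le A_1+o(1),\qquad
r_2\le\mathcal{I}(G_{22}^\dagger G_{22})+o(1)\le\mathcal{I}(G_{21}^\dagger G_{21})+B_2+o(1).
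\]
Adding these and letting $\eta\to0$ proves \eqref{eq:cross}.

{\em Achievability.} Take an interior point of the stated region. By compactness, $\Sigma$ is right-continuous. Hence $r_1+r_2+2\epsilon<\Sigma(d')$ for some $\epsilon>0$ and $d'>d$. Cover $\{a\in\mathcal{P}_{21}:E_{21}(a)\le d'\}$ by finitely many open balls of radius $\eta$ centered in this set. The profile of $G_{21}$ misses all the balls with probability $\dle\rho^{-d'}$.

Otherwise $Tx_2$ picks a ball that contains the profile. Let $a$ be its center and let $\delta=d'-E_{21}(a)$. Use Lemma~\ref{lem:layers} with $J=2$, $p=1$, $Q_1=K_2$ and
\[
f_1=\big(r_2-\Phi_2(a,\delta)+\epsilon\big)^+\wedge r_2.
\]
Note that $\ld(I+G_{21}K_2G_{21}^\dagger)=o(1)$. Either $f_1=r_2$ or $r_2-f_1\le\Phi_2(a,\delta)-\epsilon$. Likewise, either $f_1=0$ or $r_1+f_1\le|a|+\Phi_1(a,\delta)-\epsilon$.

The two single-user conditions fail with an exponent above $d$. If $\eta$ is small compared with $\epsilon$, Lemma~\ref{lem:gauss} shows that any condition not implied by those two fails with conditional probability $\dle\rho^{-\delta}$. The ball has probability $\dle\rho^{-E_{21}(a)+O(\eta)}$, so it contributes $\dle\rho^{-d'+O(\eta)}$. For small $\eta$ the diversity exceeds $d$.

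\section{Proof of Theorem~\ref{thm:chain}}
\label{app:chain}
Let $P_e\dle\rho^{-d'}$ with $d'>d$. The code does not depend on the channel. The error probability of $Rx_1$ depends only on $(G_{11},G_{21})$, and that of $Rx_2$ only on $G_{22}$. So $P_e$ is unchanged if we couple the links as
\[
G_{21}=U_1\Delta_1V^\dagger,\qquad G_{22}=U_2\Delta_2V^\dagger,
\]
with a common Haar matrix $V$. Here $\Delta_1$ and $\Delta_2$ hold the singular values in decreasing order. Fix a value of $V$ for which the conditional error probability is at most $P_e$. Put $T_j=V(\rho^{a^j}-I)V^\dagger$, so that $T_0=0$.

Fix $1\le j\le p$ and write $u=a^j-a^{j-1}$ and $\delta=d-E_{21}(a^j)$. With probability $\dge\rho^{-E_{21}(a^j)}$, the profile of $G_{21}$ is within $\eta$ of $a^j$. In that case $I+G_{21}(I+T_{j-1})^{-1}G_{21}^\dagger$ is within a factor $\rho^{O(\eta)}$ of $U_1\rho^uU_1^\dagger$. By Lemma~\ref{lem:gauss}, we then have
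\[
\ld\big(I+G_{11}G_{11}^\dagger+G_{21}(I+T_{j-1})^{-1}G_{21}^\dagger\big)\le|u|+\Phi_1(u,\delta)+O(\eta)
\]
with conditional probability $\dge\rho^{-\delta}$. The joint event has probability $\dge\rho^{-d}$, so it contains a channel that is good for $Rx_1$.

For this channel, Lemma~\ref{lem:increment} gives
\[
r_1+\mathcal{I}(G_{21}^\dagger G_{21})-\mathcal{I}(T_{j-1})\le|u|+\Phi_1(u,\delta)+O(\eta).
\]
The same lemma with $(G,G',T)=(0,T_j^{1/2},G_{21}^\dagger G_{21})$ gives $\mathcal{I}(T_j)\le\mathcal{I}(G_{21}^\dagger G_{21})+O(\eta)$. The function $\mathcal{I}$ is the same for every $j$, so summing over $j$ yields
\begin{equation}
p\,r_1+\mathcal{I}(T_p)\le|a^p|+\sum_{j=1}^p\Phi_1\big(a^j-a^{j-1},d-E_{21}(a^j)\big)+O(\eta).
\label{eq:telescope}
\end{equation}

Since $E_{22}(c)\le d$, some $G_{22}$ with profile within $\eta$ of $c$ is good for $Rx_2$. Lemma~\ref{lem:increment} with $(G,G',T)=(0,G_{22},T_p)$ gives
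\[
r_2\le\mathcal{I}(T_p)+|(c-a^p)^+|+O(\eta).
\]
Add this to \eqref{eq:telescope} and let $\eta\to0$.

\section{Proof of Theorem~\ref{thm:rankone}}
\label{app:rankone}
Put $\nu=M_2N_1$. The profiles of $G_{21}$ and $G_{22}$ are scalars, with $E_{21}(a)=\nu(\alpha_{21}-a)$ and $E_{22}(c)=M_2N_2(\alpha_{22}-c)$. The converse therefore follows from Theorems~\ref{thm:full} and \ref{thm:chain}. We prove achievability.

\subsection{Step 1: A margin}
Let $g(u,\delta)=u+\Phi_1(u,\delta)$ for scalar $u\ge0$. By Lemma~\ref{lem:gauss}, this is the inverse at $\delta$ of the exponent of
\[
J_u=\ld(I+G_{11}G_{11}^\dagger+\rho^u\mathbf{e}\mathbf{e}^\dagger),
\]
where $\mathbf{e}$ is any unit vector. Hence $g$ is non-decreasing and $1$-Lipschitz in $u$, and $g(u,\delta)\ge d_1^{-1}(\delta)$. The right side of \eqref{eq:chain} equals
\[
(c-a^p)^++\sum_{j=1}^pg\big(a^j-a^{j-1},d-E_{21}(a^j)\big).
\]

Suppose that $(r_1+3\epsilon,r_2+3\epsilon)$ lies in the stated region. We claim that $(r_1+\epsilon,r_2+\epsilon)$ satisfies all the constraints at some $d'>d$. For $d'$ close to $d$ we have $d_1^{-1}(d')\ge r_1+2\epsilon$, so the constraints with $p\epsilon\ge r_2+\epsilon$ hold automatically. For each of the finitely many other $p$, the minimum of the right side is right-continuous in $d$, by compactness. This proves the claim.

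\subsection{Step 2: The rate allocation}
Put $c'=\alpha_{22}-d'/(M_2N_2)$ and $\delta(a)=d'-E_{21}(a)$. Call $a\in[0,\alpha_{21}]$ {\em admissible} if $\delta(a)\ge0$. For admissible $a$ and $0\le x\le a$, let
\[
\lambda(x,a)=g(a-x,\delta(a))-r_1-\epsilon>0.
\]
For $x\ge0$ define the shortest-path function
\[
f(x)=\inf\Big\{(x-a^p)^++\sum_{j=1}^p\lambda(a^{j-1},a^j)\Big\}.
\]
The infimum is over $p\ge0$ and chains $0=a^0\le\dots\le a^p$ with $a^1,\dots,a^p$ admissible. Then $f(0)=0$, and $f$ is non-decreasing and $1$-Lipschitz. Step 1 gives $f(c')\ge r_2+\epsilon$. Moreover,
\begin{equation}
f(a)-f(x)\le\lambda(x,a)\qquad\text{for admissible }a\ge x.
\label{eq:potential}
\end{equation}
To see this, take any chain for $x$. If $a^p\ge a$, the same chain has the same value at $a$. Otherwise append $a$ to it, and use $\lambda(a^p,a)\le\lambda(x,a)+(x-a^p)^+$.

\subsection{Step 3: The code}
Choose $\eta>0$ with $3\eta<\epsilon$ and $\nu\eta<d'-d$, and choose $J$ with $(J-1)\eta\ge\alpha_{21}\vee\alpha_{22}$. Apply Lemma~\ref{lem:layers} with $Q_j=\rho^{-j\eta}I$ for $j<J$ and $f_j=f(j\eta)\wedge r_2$.

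Except with probability $\dle\rho^{-d'}$, we have $\|G_{22}\|^2\ge\rho^{c'}$. If $f_j<r_2$, then $j\eta<c'$ and
\[
\ld(I+G_{22}Q_jG_{22}^\dagger)\ge c'-j\eta\ge f(c')-f(j\eta)\ge r_2-f_j+\epsilon.
\]
Thus \eqref{eq:rx2} holds.

At $Rx_1$, write $G_{21}G_{21}^\dagger=\|G_{21}\|^2\mathbf{e}\mathbf{e}^\dagger$. Let $a=p\eta$ be the largest multiple of $\eta$ that exceeds neither $\alpha_{21}$ nor the profile of $G_{21}$. Each value of $a$ has probability $\dle\rho^{-E_{21}(a)+\nu\eta}$. In particular, the inadmissible values have probability $\dle\rho^{-d'+\nu\eta}$. Outside a negligible event, $\|G_{21}\|^2\le\rho^{a+2\eta}$.

Let $a$ be admissible and $j\le p$. The right side of \eqref{eq:rx1} is at least $J_{a-j\eta}-2\eta-o(1)$. By \eqref{eq:potential}, the left side is at most $g(a-j\eta,\delta(a))-\epsilon$. Given $G_{21}$, condition \eqref{eq:rx1} therefore fails with probability $\dle\rho^{-\delta(a)}$. Summing over the finitely many pairs $(p,j)$ gives $P_e\dle\rho^{-d'+\nu\eta}$, as required.

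\section{Proof of Theorem~\ref{thm:pentagon}}
\label{app:pentagon}
{\em Achievability.} Take an interior point of \eqref{eq:pentagon}, with $r_1+r_2+2\epsilon<\mu+\sigma$. Use Lemma~\ref{lem:layers} with $J=2$, $p=1$, $Q_1=\rho^{-\alpha_{21}}I$ and $f_1=(r_2-\sigma+\epsilon)^+\wedge r_2$. Outside a negligible event, $\ld(I+G_{21}Q_1G_{21}^\dagger)=o(1)$. Either $f_1=r_2$ or $r_2-f_1\le\sigma-\epsilon$. Likewise, either $f_1=0$ or $r_1+f_1\le\mu-\epsilon$. So every condition fails with an exponent above $d$.

{\em Converse.} Define $a\in\mathcal{P}_{21}$ by $n_a=(k\wedge M_2)\ind{t<\alpha_{21}}$. Apply the equality case in Step 3 of Appendix~\ref{app:full} with $\bar n=0$. Together with \eqref{eq:k}, it gives
\[
E_{21}(a)+D_1\big(\mu-|a|\,\big|\,a,0\big)\le d.
\]
Theorem~\ref{thm:chain} with $p=1$ therefore yields
\[
r_1+r_2\le\mu+|(c-a)^+|\qquad\text{whenever }E_{22}(c)\le d.
\]
It remains to find such a $c$ with $|(c-a)^+|\le\sigma$. Let $q=M_2\wedge N_2$.

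{\em Cases (a) and (b).} Define $c$ by $n_c=(k\wedge q)\ind{t<\alpha_{22}}$. Then $c\le a$. By \eqref{eq:k}, it suffices to show that
\[
(M_2-k)(N_2-k)\le(N_1-k)(m-k)\qquad\text{when }t<\alpha_{22}\text{ and }k<q.
\]
In case (a) this follows from $m\ge M_2$ and $N_1\ge N_2$. In case (b) we have $m=M_1+M_2$. The right side minus the left is then affine in $k$, and by hypothesis it is non-negative at $k=0$ and at $k=q$.

{\em Case (d).} On $[0,\alpha_{22})$, the function $k$ is non-increasing and takes at most two values, which are consecutive integers. Lemma~\ref{lem:fill} gives a profile $c$ with $E_{22}(c)=d$ and $|c|=d_2^{-1}(d)$ for which $n_c$ has the same form. Since $|c|\le\mu$, we get $n_c\le k$, and hence $c\le a$. The condition is necessary because $\sigma=0$ and $(0,d_2^{-1}(d))\in\mathcal{R}_{\rm no}(d)$.

{\em Case (e).} Here $a_i=\alpha_{21}$ for $i\le q$. By the definition of $\sigma$, an $N_2\times M_2$ link with SNR exponent $(\alpha_{22}-\alpha_{21})^+$ has a profile $\tilde c$ with $|\tilde c|=\sigma$ whose exponent in \eqref{eq:ZT} is at most $d$. Take $c_i=(\alpha_{21}\wedge\alpha_{22})+\tilde c_i$ for $i\le q$. Then $E_{22}(c)\le d$ and $|(c-a)^+|=\sigma$.

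{\em Case (c).} By case (a), we may assume that $\alpha_{21}<\alpha_{11}=\alpha_{22}$. If $k=2$ throughout $[0,\alpha_{21})$, then case (e) applies. Otherwise $k(t)=w_j(2,4)<2$ for some $t<\alpha_{21}$, which forces $j\ge4$. The index used by $k$ does not decrease with $t$, and $w_j(2,2)=0$ for $j\ge4$. So $k=0$ on $[\alpha_{21},\alpha_{22})$. Taking $c=a$ gives
\[
E_{22}(c)=\int_0^{\alpha_{22}}(2-k)^2\,dt\le\int(2-k)(m-k)\,dt=d,
\]
which completes the proof.

\begin{thebibliography}{99}
\bibitem{ZT} L. Zheng and D. N. C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' {\em IEEE Trans. Inf. Theory}, vol. 49, no. 5, 2003.
\bibitem{ETW} R. H. Etkin, D. N. C. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' {\em IEEE Trans. Inf. Theory}, vol. 54, no. 12, 2008.
\bibitem{AL} E. Akuiyibo and O. L\'ev\^eque, ``Diversity-multiplexing tradeoff for the slow fading interference channel,'' in {\em Proc. Int. Zurich Seminar Commun.}, 2008.
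\bibitem{ALV} E. Akuiyibo, O. L\'ev\^eque, and C. Vignat, ``High SNR analysis of the MIMO interference channel,'' in {\em Proc. IEEE ISIT}, 2008.
\bibitem{KVZ} S. Karmakar and M. K. Varanasi, ``The diversity-multiplexing tradeoff of the MIMO Z interference channel,'' arXiv:1006.0496.
\bibitem{KVsym} S. Karmakar and M. K. Varanasi, ``The diversity-multiplexing tradeoff of the symmetric MIMO 2-user interference channel,'' arXiv:1006.1149.
\bibitem{RV} A. Raja and P. Viswanath, ``Diversity-multiplexing tradeoff of the two-user interference channel,'' arXiv:0905.0385.
\bibitem{AB} C. Ak\c{c}aba and H. B\"olcskei, ``Diversity-multiplexing tradeoff in fading interference channels,'' arXiv:0905.0721.
\bibitem{Nafea} M. S. Nafea, K. G. Seddik, M. Nafie, and H. El Gamal, ``On the diversity gain region of the Z-interference channels,'' arXiv:1202.2561.
\bibitem{SJJ} A. Sezgin, S. A. Jafar, and H. Jafarkhani, ``The diversity multiplexing tradeoff for interference networks,'' arXiv:0905.2447.
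\bibitem{KVgap} S. Karmakar and M. K. Varanasi, ``The capacity region of the MIMO interference channel and its reciprocity to within a constant gap,'' {\em IEEE Trans. Inf. Theory}, vol. 59, no. 8, 2013; arXiv:1102.0267.
\bibitem{TT} E. Telatar and D. Tse, ``Bounds on the capacity region of a class of interference channels,'' in {\em Proc. IEEE ISIT}, 2007.
\bibitem{ZG} Y. Zhu and D. Guo, ``The degrees of freedom of MIMO interference channels without state information at transmitters,'' arXiv:1008.5196.
\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for the interference channel,'' {\em IEEE Trans. Inf. Theory}, vol. 27, no. 1, 1981.
\bibitem{RPV} A. Raja, V. M. Prabhakaran, and P. Viswanath, ``The two-user compound interference channel,'' {\em IEEE Trans. Inf. Theory}, vol. 55, no. 11, 2009.
\bibitem{EK} A. El Gamal and Y.-H. Kim, {\em Network Information Theory}. Cambridge Univ. Press, 2011.
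\bibitem{Collins} B. Collins, ``Product of random projections, Jacobi ensembles and universality problems arising from free probability,'' {\em Probab. Theory Related Fields}, vol. 133, 2005.
\end{thebibliography}

\end{document}
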